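\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ib}{{\bar\imath}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Real Interference Alignment to Within a Vanishing Gap: The Sum Capacity of the $X$ Channel at High SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-user Gaussian $X$ channel with single antennas and fixed real gains has $\frac43$ Degrees-of-Freedom (DOF) almost surely. Its capacity is also known to within a constant outside an outage set that depends on the power $P$. Both results are sharpened here. For almost every fixed channel, the sum capacity is shown to be $\frac23\log P+O(1)$, with no outage. For almost every channel in an explicit region with nonempty interior, the difference between the sum capacity and $\frac23\log P$ is shown to converge, and its limit is computed.

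The coding scheme carves Gaussian constellations from random lattices, each spanning two thirds of the signal space. The converse shows that every nearly optimal code must span that many dimensions, and that aligned interference costs half a bit in each of them.
\end{abstract}

\begin{IEEEkeywords}
$X$ channel, interference alignment, sum capacity, random lattices, Diophantine approximation, entropy of sums.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{I}{n} the $X$ channel, each of two transmitters has a message for each of two receivers. Interference alignment was developed for its multiple-antenna version in \cite{MMK,JS}, and \cite{JS} bounds the total DOF of the single-antenna channel by $\frac43$. Motahari, Oveis Gharan, and Khandani \cite[Theorem 3]{MGK} showed that this bound is attained for almost all time-invariant real gains. In terms of the sum capacity $C(P)$, their theorem reads
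\begin{equation}\label{dof}
C(P)=\tfrac23\log P+o(\log P).
\end{equation}
Their method was extended to larger networks in \cite{MGMK}. The dependence of the DOF on the arithmetic of the gains is studied in \cite{EO,WSV,SB,Gul}, and the generalized DOF of the $X$ channel in \cite{HCJ}.

The closest work to ours is that of Niesen and Maddah-Ali \cite{NM}. They approximate the capacity of the $X$ channel to within a constant outside an outage set of gains. The set changes with the Signal to Noise Ratio (SNR), and the constant grows logarithmically as its measure shrinks. For a fixed generic channel, the Borel--Cantelli lemma then replaces the error in (\ref{dof}) by $O(\log\log P)$. Ordentlich, Erez, and Nazer \cite{OEN} obtained an approximation of the same kind for the symmetric interference channel.

We reduce the error to $O(1)$ for almost all gains. On an explicit region of gains we also find the constant term, which leaves an error of $o(1)$.

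Section II states the results. Section III describes the coding scheme. Section IV develops the facts about entropies of sums that are needed for the converse, which is proved in Section V. Section VI concludes the paper.

\textbf{Notation}: Logarithms are natural. Entropy and differential entropy are written $H$ and $\hh$. The letter $Z$, with or without decorations, denotes a standard Gaussian vector independent of everything else. The semidefinite order is $\preceq$, and projections are orthogonal. For $i\in\{1,2\}$ we put $\ib=3-i$.

\section{Main Contributions}
The channel is
\[
y_i=h_{i1}x_1+h_{i2}x_2+z_i,\qquad i=1,2,
\]
with nonzero real gains $\bH=(h_{ij})$, Gaussian noise of unit variance, and average power $P$ at each transmitter. Transmitter $j$ sends a message $W_{ij}$ to Receiver $i$. We write
\[
g_{ij}=h_{ij}^2,\qquad \lambda=\frac{h_{12}h_{21}}{h_{11}h_{22}}.
\]

\subsection{Removing the Outage Set: A Bounded Gap}
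\begin{definition}
A real number $\lambda$ is of \emph{Roth type} if for every $\eta>0$ there is $c>0$ such that $|a+\lambda b|\ge c\max(|a|,|b|)^{-1-\eta}$ for all integer pairs $(a,b)\neq(0,0)$.
\end{definition}

Almost all real numbers are of Roth type by Khintchine's theorem, and all algebraic irrationals are by Roth's theorem \cite{Schmidt}. The property passes from $\lambda$ to $1/\lambda$.

\begin{theorem}\label{thm:gap}
If $\lambda$ is of Roth type, and hence for almost every $\bH$, then $C(P)=\frac23\log P+O(1)$ as $P\to\infty$. The implied constant depends on $\bH$.
\end{theorem}

\subsection{Closing the Gap: The Constant Term}
For a pair of positive powers $p=(p_1,p_2)$ and $i=1,2$, let $N_i(p)=g_{i1}p_1+g_{i2}p_2$ and
\[
f_0(p)=\tfrac12\log\big(N_1(p)N_2(p)\big),\qquad
f_i(p)=f_0(p)-\tfrac12\log\frac{N_i(p)}{2\sqrt{g_{i1}g_{i2}p_1p_2}}.
\]
An \emph{allocation} is a triple $(p^0,p^1,p^2)$ of such pairs with $p^0+p^1+p^2\le(3,3)$. Define
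\begin{equation}\label{cH}
c(\bH)=\frac29\sup\big[f_0(p^0)+f_1(p^1)+f_2(p^2)\big]-\frac49\log2,
\end{equation}
where the supremum is over allocations. Put $r_1=\log|h_{11}/h_{12}|$ and $r_2=\log|h_{22}/h_{21}|$.

\begin{theorem}\label{thm:main}
Suppose that
\begin{align}
&\tfrac12\le g_{1j}/g_{2j}\le2\quad\text{for }j=1,2,\tag{A}\\
&r_2\ne0\quad\text{and}\quad\tfrac12\le r_1/r_2\le2.\tag{B}
\end{align}
Then $C(P)\le\frac23\log P+c(\bH)+o(1)$. If in addition $\lambda$ is of Roth type, and hence for almost every such channel,
\[
C(P)=\tfrac23\log P+c(\bH)+o(1).
\]
\end{theorem}

For example, let $|h_{11}|=|h_{22}|=a$ and $|h_{12}|=|h_{21}|=b\ne a$. The hypotheses reduce to $\frac12\le a^2/b^2\le2$. With $\beta=|a^2-b^2|/(a^2+b^2)$ and $z=(\sqrt{1+8\beta^2}-1)/(4\beta)$, the calculation in Section V-A gives
\[
c(\bH)=\frac23\log(a^2+b^2)+\frac19\log\frac{(1-\beta^2)(1-z^2)(1+\beta z)^2}{16}.
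\]
This range of $a^2/b^2$ is the largest possible: outside it the formula can be exceeded (Remark \ref{rem:sharp}).

\subsection{The Price of Alignment: Half a Bit per Dimension}
The sum of two aligned lattice signals has half a bit more entropy per dimension than each summand, and more still if their powers differ. Aligned signals should therefore span few dimensions. They must nevertheless span two thirds of the space, because their intended receiver has to separate them. This accounts for the term $-\frac49\log2$ in (\ref{cH}).

One third of the space is then shared by the two aligned pairs, and each of the other thirds belongs to one pair. These parts give $f_0$, $f_1$, and $f_2$. In the shared part both pairs can arrive with matched powers. In the others, $f_0-f_i$ is the loss caused by unequal powers.

\section{Coding Scheme}
An allocation is \emph{admissible} if there are $u,v>0$ with $p^0_j=u/g_{2j}+v/g_{1j}$ for $j=1,2$. Every channel has admissible allocations, so the next theorem contains the lower bound of Theorem \ref{thm:gap}.

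\begin{theorem}\label{thm:ach}
If $\lambda$ is of Roth type and $(p^0,p^1,p^2)$ is admissible, then
\[
\liminf_{P\to\infty}\Big(C(P)-\frac23\log P\Big)\ge\frac29\sum_{l=0}^2f_l(p^l)-\frac49\log2 .
\]
\end{theorem}

The alignment pattern is that of \cite{MGK}. The constellations are dithered lattice Gaussians, as used for point-to-point channels in \cite{CDL}.

\subsection{Encoding}
Fix $n\ge3$ and let $D=2n+1$. A block of $3n+1$ channel uses is divided into sets $\mathcal S_0,\mathcal S_1,\mathcal S_2$ of sizes $n+1,n,n$. The vectors $U_1,U_2\in\R^D$ are meant for Receiver 1 and occupy $\mathcal S_0\cup\mathcal S_2$. The vectors $V_1,V_2\in\R^D$ are meant for Receiver 2 and occupy $\mathcal S_0\cup\mathcal S_1$. Each is extended by zero to the whole block.

Let $P'=P(3n+1)/(3n+3)$. All coordinates are independent centered Gaussians, with the following variances:
\[
\begin{array}{c|ccc}
&\mathcal S_0&\mathcal S_1&\mathcal S_2\\\hline
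U_j&uP'&0&g_{2j}p^2_jP'\\
V_j&vP'&g_{1j}p^1_jP'&0
\end{array}
\]
Transmitter $j$ sends $X_j=U_j/h_{2j}+V_j/h_{1j}$, which meets the power constraint.

Let $\mathcal L_U,\mathcal L_V\subset\R^D$ be independent Haar-random lattices with covolumes $e^{\ell_U},e^{\ell_V}$, to be chosen below. The time-sharing variable $Q$, known to all nodes, consists of the two lattices and the four cosets $U_j+\mathcal L_U$ and $V_j+\mathcal L_V$. Given $Q$, the four streams are independent and discrete. Random coding over many blocks, with coded time sharing and multiple-access decoding at each receiver \cite{EGK}, achieves the sum rate
\begin{equation}\label{rate}
I(U_1,U_2;Y_1|Q)+I(V_1,V_2;Y_2|Q)
\end{equation}
per block. A density on a torus of volume $e^{\ell}$ has entropy at most $\ell$. Hence
\begin{equation}\label{inent}
H(U_j|Q)\ge\hh(U_j)-\ell_U,\qquad H(V_j|Q)\ge\hh(V_j)-\ell_V .
\end{equation}

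\subsection{Received Signal and Interference Alignment}
The received blocks are
\begin{align*}
Y_1&=\frac{h_{11}}{h_{21}}(U_1+\lambda U_2)+(V_1+V_2)+Z_1,\\
Y_2&=\frac{h_{21}}{h_{11}}(V_1+\lambda^{-1}V_2)+(U_1+U_2)+Z_2 .
\end{align*}
Let $G_1=(U_1,U_2,V_1+V_2)$ and $G_2=(V_1,V_2,U_1+U_2)$. We choose the covolumes by
\begin{equation}\label{covol}
2\ell_U+\ell_V=\hh(G_1|Y_1),\qquad \ell_U+2\ell_V=\hh(G_2|Y_2).
\end{equation}
For fixed $n$, both right sides are $\frac12(3D-3n-1)\log P+O(1)$. Thus $e^{\ell_U}$ and $e^{\ell_V}$ are of order $P^{n/2+1/3}$.

\subsection{Decoding}
We use the mean value formulas of Siegel and Rogers \cite{Siegel,Rogers}. For a Haar-random lattice $\mathcal L\subset\R^D$ of covolume $e^\ell$, with $D\ge3$, and for nonnegative measurable $F$,
\begin{align*}
\E\sum_{w\in\mathcal L}F(w)&=F(0)+e^{-\ell}\int F,\\
\E\sum_{w_1,w_2\in\mathcal L}F(w_1,w_2)&=F(0,0)+e^{-\ell}\sum_{(a,b)}\int F(aw,bw)\,dw+e^{-2\ell}\iint F .
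\end{align*}
Here $(a,b)$ runs over coprime integer pairs modulo sign. The arithmetic of $\lambda$ enters only through the middle term.

\begin{lemma}\label{lem:dio}
Let $\lambda$ be of Roth type, $k\ge3$, and $\epsilon>0$. With $q=\max(|a|,|b|)$,
\[
\Sigma_k:=\sum_{(a,b)\in\mathbb Z^2\setminus\{0\}}\Big(\frac{q^2}P+(a+\lambda b)^2\Big)^{-k/2}=O(P^{k/4+\epsilon}).
\]
\end{lemma}
\begin{IEEEproof}
Fix $0<\eta<1$ and let $L$ be a power of two. The numbers $a+\lambda b$ with $q<2L$, including zero, are at least $\sigma=c'L^{-1-\eta}$ apart. The pairs with $L\le q<2L$ therefore contribute at most
\[
2\sum_{l\ge1}(L^2/P+l^2\sigma^2)^{-k/2}=O\Big(\min\big\{L^{k(1+\eta)},\,P^{(k-1)/2}L^{2+\eta-k}\big\}\Big).
\]
Use the first bound for $L\le P^{1/4}$ and the second otherwise. Both geometric sums are $O(P^{k(1+\eta)/4})$.
\end{IEEEproof}

\begin{lemma}\label{lem:dec}
For fixed $n$ and all large $P$, $H(G_i|Y_i,Q)\le\log3+\sqrt{3D}$ for $i=1,2$.
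\end{lemma}
\begin{IEEEproof}
By symmetry take $i=1$. The error $E=G_1-\E[G_1|Y_1]$ is Gaussian and independent of $Y_1$ and of the lattices. Let $\varphi$ be its density and $\Omega$ its inverse covariance. Then $\chi=E^T\Omega E$ is chi-square with $3D$ degrees of freedom. The pair $(Y_1,Q)$ determines $E$ modulo $\mathbb L=\mathcal L_U\times\mathcal L_U\times\mathcal L_V$. By Jensen's inequality,
\begin{equation}\label{jensen}
H(G_1|Y_1,Q)\le\E_E\log\ \E_{\mathbb L}\sum_{w\in\mathbb L}\frac{\varphi(E+w)}{\varphi(E)} .
\end{equation}

The mean value formulas split the inner expectation into six terms. The zero vector gives $1$. By (\ref{covol}), the integral over the whole space gives $e^{-\hh(E)}/\varphi(E)=e^{(\chi-3D)/2}$. The remaining four involve integrals over subspaces. For an injective linear map $J$,
\[
\int\frac{\varphi(E+Jw)}{\varphi(E)}\,dw=O\big(\det(J^T\Omega J)^{-1/2}\big)\,e^{\chi/2}.
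\]
Up to a positive constant factor, the form $\Omega$ at $w=(w_1,w_2,w_3)$ is at least
\[
\frac{|w|^2}{P}+\Big|\frac{h_{11}}{h_{21}}(w_1+\lambda w_2)+w_3\Big|^2 .
\]
Computing determinants one channel use at a time bounds the four coefficients of $e^{\chi/2}$, up to constants, as follows.
\begin{itemize}
\item For $w_1=w_2=0$: \ $e^{-\ell_V}=O(P^{-n/2-1/3})$.
\item For $w_1,w_2$ free and $w_3=0$: \ $e^{-2\ell_U}P^{D/2}=O(P^{-1/6})$.
\item For $w_1,w_2$ proportional and $w_3=0$: \ $e^{-\ell_U}\Sigma_D=O(P^{-1/12+\epsilon})$.
\item For $w_1,w_2$ proportional and $w_3$ free: \ $e^{-\ell_U-\ell_V}P^{(n+1)/2}\Sigma_n=O(P^{-n/4-1/6+\epsilon})$.
\end{itemize}
In the last case the determinants on $\mathcal S_0$, $\mathcal S_1$, and $\mathcal S_2$ are at least constant multiples of $1/P$, $1$, and $q^2/P+(a+\lambda b)^2$.

For large $P$ the four coefficients add up to less than $e^{-3D/2}$. Then (\ref{jensen}) is at most
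\[
\E\log\big(1+2e^{(\chi-3D)/2}\big)\le\log3+\tfrac12\E|\chi-3D|\le\log3+\sqrt{3D}.
\]
\end{IEEEproof}

By (\ref{inent}) and Lemma \ref{lem:dec}, the rate (\ref{rate}) is at least $\sum_j[\hh(U_j)+\hh(V_j)]-2(\ell_U+\ell_V)-O(\sqrt n)$. Substituting (\ref{covol}), this equals
\[
\frac23\Big[\sum_iI(G_i;Y_i)-\hh(U_1+U_2)-\hh(V_1+V_2)+\frac12\sum_j\big(\hh(U_j)+\hh(V_j)\big)\Big]-O(\sqrt n).
\]
All variables in the bracket are Gaussian. As $P\to\infty$ it equals
\[
(3n+1)\log P'+n\sum_{l=0}^2f_l(p^l)+f_0(p^0)-(2n+1)\log2+o(1).
\]
Dividing by $3n+1$, letting $P\to\infty$, and then letting $n\to\infty$ proves Theorem \ref{thm:ach}.

\begin{remark}\label{rem:sharp}
Let Transmitter 1 add a Gaussian stream of fixed power $\pi$ for Receiver 1, and run the scheme with this stream counted as noise. The lattice streams lose $\frac13\sum_i\log(1+g_{i1}\pi)$. By Lemma \ref{lem:dec}, the new stream asymptotically supports the rate $\frac12\log(1+g_{11}\pi)$ that it would have if $G_1$ were known. The net change is
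\[
\tfrac16\log(1+g_{11}\pi)-\tfrac13\log(1+g_{21}\pi),
\]
which is positive for small $\pi$ when $g_{11}>2g_{21}$. In the symmetric example of Section II the optimal allocation is admissible for all $a\ne b$ (take $m=0$ in Section V-A). Hence the constant $2$ in (A) cannot be increased.
\end{remark}

\section{Entropy of Aligned Signals}
The converse needs to know that two signals whose sum has small entropy lie close to a subspace, and that each dimension of this subspace costs half a bit. The half bit was identified by Tao \cite{Tao} for discrete variables of large entropy. Concentration near a subspace is the subject of Hochman's inverse theorem \cite{Hochman} in fixed dimension, and of the weak polynomial Freiman--Ruzsa theorem \cite{GMT,GGMT} for noiseless integer vectors. We need a statement that allows noise and is uniform in the dimension, and we prove it directly. Combining a projection with a Poincar\'e inequality, as in Lemma \ref{lem:matrix}, is an idea from work on the entropic central limit theorem \cite{JB}.

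\subsection{Observations with a Matrix Precision}
Let $(A_1,T_1)$ and $(A_2,T_2)$ be independent and take finitely many values, with $A_j\in\R^n$. The variable $T_j$ is side information. Put $A_+=A_1+A_2$ and $T_+=(T_1,T_2)$. For a \emph{precision} $\Lambda\succeq0$ and $j\in\{1,2,+\}$, define
\begin{align*}
\Phi_j(\Lambda)&=I(A_j;\Lambda^{1/2}A_j+Z\,|\,T_j),\\
\Gamma_j&=\Cov(\Lambda^{1/2}A_j\,|\,\Lambda^{1/2}A_j+Z,T_j),\qquad M_j(\Lambda)=\E\Gamma_j .
\end{align*}
For $j=1,2$, let
\[
d_j(\Lambda)=\Phi_+(\Lambda)-\Phi_j(\Lambda),\quad
e_j(\Lambda)=\Phi_+(\Lambda/2)-\Phi_j(\Lambda),\quad
\rho_j(\Lambda)=\Phi_j(\Lambda)-\Phi_j(\Lambda/2).
\]
Symbols $\Phi,M,d,e,\rho$ without a subscript denote averages over $j=1,2$. We also put $\psi=\tr M$ and $\overline{\Gamma^2}=\frac12\E(\Gamma_1^2+\Gamma_2^2)$. By definition,
\begin{equation}\label{ident}
d_j(\Lambda/2)=e_j(\Lambda)+\rho_j(\Lambda).
\end{equation}
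The following facts are standard.
\begin{itemize}
\item[(F1)] Two observations with independent noises and precisions $\Lambda,\Lambda'$ are equivalent to one with precision $\Lambda+\Lambda'$. Hence $\Phi_j$ is nondecreasing, and $\Phi_j(\Lambda+\Lambda')-\Phi_j(\Lambda)$ is nonincreasing in $\Lambda$. Also $d_1(\Lambda)=I(A_2;\Lambda^{1/2}A_++Z|T_+)$ is nonnegative and nondecreasing, and so is $d_2$.
\item[(F2)] For $\Lambda\succ0$, the derivative formulas for Gaussian channels \cite{PP,RPD} give
\[
\Lambda^{1/2}\nabla\Phi_j\,\Lambda^{1/2}=\tfrac12M_j,\qquad
\Lambda^{1/2}\nabla\psi\,\Lambda^{1/2}=M-\overline{\Gamma^2}.
\]
\item[(F3)] We have $0\preceq M_j\preceq I$, so $\Phi_j(t\Lambda)\le\Phi_j(\Lambda)+\frac n2\log t$ for $t\ge1$. The matrix $(I-M_j(\Lambda/t))/t$ is the Fisher information of $\Lambda^{1/2}A_j+\sqrt tZ$ given $T_j$, and it is nonincreasing in $t$.
\end{itemize}

\begin{lemma}\label{lem:matrix}
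For $\Lambda\succ0$,
\[
M_+(\Lambda/2)\succeq M(\Lambda),\qquad M_+(\Lambda)\succeq\tfrac32M-\tfrac14M^2-\tfrac14\overline{\Gamma^2}.
\]
In particular, $e$ is nonnegative and nondecreasing.
\end{lemma}
\begin{IEEEproof}
Replacing $A_j$ by $\Lambda^{1/2}A_j$, assume $\Lambda=I$. Let
\[
\xi_j=Z_j-\E[Z_j|A_j+Z_j,T_j],\qquad \zeta=N-\E[N|A_++N,T_+].
\]
We use two couplings: $Z_1,Z_2$ independent with $N=Z_1+Z_2$, and $Z_1=Z_2=N$. In both, $\xi_j$ has conditional mean zero given $(A_++N,T_+)$. Indeed, this pair is a function of $(A_j+Z_j,T_j)$ and of variables independent of $(A_j,T_j,Z_j)$. Therefore
\[
\E\zeta\xi_j^T=\E N\xi_j^T=\Cov\xi_j=M_j.
\]

In the first coupling, $\Cov(\zeta-\xi_1-\xi_2)=2M_+(I/2)-2M$, which proves the first inequality. By (F2), $e$ is then nondecreasing, and $e(0)=0$.

In the second coupling, put $\bar\xi=\frac12(\xi_1+\xi_2)$. From $\Cov(\zeta-\bar\xi)\succeq0$ we get $M_+\succeq2M-\Cov\bar\xi$. Fix a vector $v$, and let $\phi_j(N)=\E[v^T\xi_j|N]$ and $\phi=\frac12(\phi_1+\phi_2)$. Since $\xi_1,\xi_2$ are independent given $N$,
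\[
\E(v^T\bar\xi)^2=\tfrac12v^TMv+\tfrac12\E\phi_1\phi_2\le\tfrac12v^TMv+\tfrac12\E\phi^2 .
\]
We have $\xi_j=\E[A_j|A_j+N,T_j]-A_j$, whose Jacobian in $N$ is $\Gamma_j$. Thus $\nabla\phi=\frac12\E[(\Gamma_1+\Gamma_2)v\,|N]$. The function $\phi$ has mean zero. Its Hermite component of degree $k$ is counted $k$ times in $\E|\nabla\phi|^2$, and $|\E\nabla\phi|^2$ counts the component of degree one. Hence
\[
\E\phi^2\le\tfrac12\E|\nabla\phi|^2+\tfrac12|\E\nabla\phi|^2\le\tfrac12v^T\overline{\Gamma^2}v+\tfrac12v^TM^2v,
\]
and the second inequality follows.
\end{IEEEproof}

\subsection{Finding the Subspace}
\begin{theorem}\label{thm:sub}
Let $0\prec B\preceq\alpha I$ and $0<\epsilon<1$. There is $\Lambda$ with $B\preceq\Lambda\preceq\alpha I$ such that the span $S$ of its eigenvectors with eigenvalue less than $\alpha$ satisfies
\begin{align}
\frac\epsilon4\big(\Phi(\Lambda)-\Phi(B)\big)+\frac{1-\epsilon}8\dim S&\le d(\alpha I)+\frac{\psi(B)}8+1,\label{sub1}\\
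\rho(\Lambda)&\ge\frac{\log2-\epsilon}2\dim S.\label{sub2}
\end{align}
\end{theorem}
\begin{IEEEproof}
Let $F=d-\frac18\psi-\frac\epsilon4\Phi$. By (F2) and Lemma \ref{lem:matrix},
\[
\Lambda^{1/2}\nabla F\,\Lambda^{1/2}\succeq\tfrac18M\big((1-\epsilon)I-M\big).
\]
Choose $\Lambda$ to maximize $F(\Lambda)+\tr\Lambda/(\alpha n)$ on $B\preceq\Lambda\preceq\alpha I$. For nonzero $w\in S$, the matrix $\Lambda+xww^T$ is feasible for small $x>0$, so $w^T\nabla F\,w<0$. Since $\Lambda^{1/2}S=S$, the form $M((1-\epsilon)I-M)$ is negative definite on $S$. Therefore $M(\Lambda)$ has at least $\dim S$ eigenvalues above $1-\epsilon$.

In particular $\psi(\Lambda)\ge(1-\epsilon)\dim S$. Together with $F(\Lambda)+1\ge F(B)$ and $0\le d(B)\le d(\Lambda)\le d(\alpha I)$, this gives (\ref{sub1}).

By (F3), $\psi(\Lambda/t)\ge(1-t\epsilon)\dim S$ for $t\ge1$. By (F2), $\rho(\Lambda)=\int_1^2\psi(\Lambda/t)\,\frac{dt}{2t}$, which gives (\ref{sub2}).
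\end{IEEEproof}

\section{Two-user $X$ Channel: The Scheme is Optimal}
\subsection{Power Allocation}
Assume (A) and (B). Exchanging the transmitters if necessary, we may take $r_1,r_2>0$. Let $\theta_i(p)=g_{ii}p_i/N_i(p)$ be the share of Transmitter $i$ in the power at Receiver $i$. Then
\begin{equation}\label{share}
f_i(p)=f_0(p)+\tfrac14\log\big(4\theta_i(p)(1-\theta_i(p))\big).
\end{equation}

\begin{lemma}\label{lem:alloc}
There are $\mu_1,\mu_2>0$ with $\mu_1+\mu_2=1$, and an admissible allocation attaining (\ref{cH}), such that $p^l$ maximizes $f_l$ on the segment $\mu\cdot p=1$. Put
\[
\theta_i=\theta_i(p^i),\qquad\kappa_i=1-\frac1{2\theta_i},\qquad\Delta_i=f_0(p^0)-f_i(p^i).
\]
Then $\theta_i>\frac12$, $\Delta_i\ge0$, and
\begin{equation}\label{small}
\max(6\kappa_i,\,24\Delta_i)\le1-\kappa_i-2\kappa_\ib,\qquad i=1,2.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $-r_2<m<r_1$, let $\mu_1/\mu_2=e^{2m}$, $\beta_1=\tanh(r_1-m)$, and $\beta_2=\tanh(r_2+m)$. Parametrize the segment by $\mu_1p_1=\frac{1+y}2$ and $\mu_2p_2=\frac{1-y}2$. Then $N_1$ and $N_2$ are proportional to $1+\beta_1y$ and $1-\beta_2y$, and
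\[
2\theta_1(p)-1=\frac{\beta_1+y}{1+\beta_1y},\qquad 2\theta_2(p)-1=\frac{\beta_2-y}{1-\beta_2y}.
\]
Let $z_i\in(0,\beta_i)$ solve $z_i=\beta_i(1-2z_i^2)$; it increases with $\beta_i$. The concave functions $f_0,f_1,f_2$ have their stationary points at
\[
y_0=\frac{\beta_1-\beta_2}{2\beta_1\beta_2},\qquad y_1=-z_2,\qquad y_2=z_1 .
\]
The corresponding pairs add up to $(3,3)$ exactly when
\begin{equation}\label{budget}
y_0+z_1-z_2=3\tanh m .
\end{equation}
The left side runs from $+\infty$ to $-\infty$ as $m$ runs from $-r_2$ to $r_1$, so we may fix a solution $m$.

By the symmetry that exchanges both transmitters and both receivers, assume $\beta_1\ge\beta_2$. Then $y_0\ge0$ and $m\ge0$, and (B) gives $2m\le r_1-r_2\le r_2$. By (A), $r_1+r_2\le\log2$. Hence $(\beta_1+\beta_2)/(1+\beta_1\beta_2)\le\frac35$, so $\beta_1\beta_2\le\frac19$ and $\beta_2\le\frac13$. It follows that
\[
3\tanh m\le r_2+m=\tanh^{-1}\beta_2<\beta_2+\beta_2^3 .
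\]

The inequalities $y_0\ge\beta_2$ and $z_1\ge\beta_2$ are both equivalent to $\beta_1\ge\beta_2/(1-2\beta_2^2)$. If they held, then, since $z_2\ge\frac79\beta_2$, the left side of (\ref{budget}) would be at least
\[
2\beta_2-z_2=\beta_2+2\beta_2z_2^2>\beta_2+\beta_2^3 .
\]
This is impossible, so $0\le y_0<\beta_2$ and $z_1<\beta_2$. The directions $(1/g_{11},1/g_{12})$ and $(1/g_{21},1/g_{22})$ correspond to $y=-\beta_1$ and $y=\beta_2$. As $y_0$ lies strictly between these, the allocation is admissible.

Since $f_l(tp)=f_l(p)+\log t$, any other allocation $(\tilde p^l)$ satisfies
\[
\sum_lf_l(\tilde p^l)\le\sum_lf_l(p^l)+\sum_l\log(\mu\cdot\tilde p^l)\le\sum_lf_l(p^l).
\]
Thus (\ref{cH}) is attained.

It remains to check the numerical bounds. From $\beta_2\le\frac13$ we have $z_2\le(\sqrt{17}-3)/4<0.281$ and $\beta_2-z_2=2\beta_2z_2^2<\frac1{19}$. Also $\beta_1-\beta_2=2\beta_1\beta_2y_0\le\frac2{27}$ and $z_1\ge z_2$. Hence
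\[
0<2\theta_1-1\le\frac98\Big(\frac2{27}+\frac1{19}\Big)<\frac17,\qquad
0<2\theta_2-1\le\frac98\cdot\frac1{19}<\frac1{15},
\]
so $\kappa_1<\frac18$ and $\kappa_2<\frac1{16}$. Finally,
\[
(1+\beta_1y)(1-\beta_2y)=1+\beta_1\beta_2y_0^2-\beta_1\beta_2(y-y_0)^2,
\]
and $|y_i-y_0|<0.615$. By (\ref{share}),
\[
0\le\Delta_i\le-\frac12\log\Big(1-\frac{0.615^2}9\Big)-\frac14\log\frac{48}{49}<\frac1{36}.
\]
These bounds imply (\ref{small}).
\end{IEEEproof}

Lemma \ref{lem:alloc} and Theorem \ref{thm:ach} give the lower bound in Theorem \ref{thm:main}. The symmetric example of Section II is the case $m=y_0=0$.

\subsection{Bounds from Fano's Inequality}
From now on $n$ is the length of a code in a reliable sequence. We let $n\to\infty$ for each fixed $P$ and omit terms that are $o(n)$ in this limit. The inputs are $X_j=X_j(W_{1j},W_{2j})$. Write $X=(X_1,X_2)$ and $W_i=(W_{i1},W_{i2})$. Let $R_i$ be the rate of $W_i$, and let $R=R_1+R_2$.

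The interference at Receiver $i$ is described by \emph{pair $i$}, defined as
\[
A_j=\sqrt2\,h_{ij}X_j,\qquad T_j=W_{ij},\qquad j=1,2.
\]
We apply the notation of Section IV to this pair, with a superscript $(i)$ when needed. We have $Y_i=A_+/\sqrt2+Z_i$ and $Y_\ib=c_1A_1+c_2A_2+Z_\ib$, where $c_j^2=g_{\ib j}/(2g_{ij})$. Apply Fano's inequality to $W_i$, and to each $W_{\ib j}$ given the other three messages. This gives
\[
nR_i\le I(X;Y_i)-\Phi_+(I/2),\qquad nR_\ib\le\Phi_1(c_1^2I)+\Phi_2(c_2^2I).
\]
The first bound can be rewritten as
\begin{equation}\label{fano}
n\Big(R_i+\frac{R_\ib}2\Big)+\Big[\Phi(I)-\frac{nR_\ib}2\Big]+e(I)\le I(X;Y_i)\le\frac n2\log P+O(n).
\end{equation}
Here and below, constants in $O(\cdot)$ depend only on $\bH$. By the second bound and (F3), the bracket is at least $-O(n)$ for every channel. Adding (\ref{fano}) over $i$ gives $R\le\frac23\log P+O(1)$, which completes the proof of Theorem \ref{thm:gap}.

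We return to the hypotheses of Theorem \ref{thm:main}. By (A), $c_j^2\le1$, so the bracket is nonnegative and
\begin{equation}\label{sumrate}
\frac32nR\le\sum_i\big[I(X;Y_i)-e^{(i)}(I)\big].
\end{equation}
We may assume $R\ge\frac23\log P+c(\bH)-1$. Then (\ref{fano}) and (F3) show that each pair satisfies
\begin{equation}\label{crude}
e(I)\le d(I)=O(n),\qquad 2\Phi(I)=nR_\ib+O(n)\ge\frac n3\log P-O(n).
\end{equation}

For $0\prec\Lambda\preceq I$, give Receiver $\ib$ the messages $W_i$ and the observations $\Lambda^{1/2}A_j+Z_j'$, $j=1,2$. The observations carry information $2\Phi(\Lambda)$. They predict $Y_\ib$ up to a Gaussian error of covariance at most $I+2\Lambda^{-1}\preceq3\Lambda^{-1}$. Fano's inequality for $W_\ib$ and (\ref{crude}) therefore give
\begin{equation}\label{mac}
2\Phi(I)\le2\Phi(\Lambda)-\tfrac12\log\det\Lambda+O(n).
\end{equation}

\subsection{Aligned Signals Span Two Thirds of the Space}
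Fix a small $\delta>0$ and one of the two pairs. We first find a bounded noise level at which doubling the noise loses almost no information.

\begin{lemma}\label{lem:disc}
There is $t\ge1$, bounded in terms of $\delta$ and $\bH$, with $\rho(I/t)\le\delta n$.
\end{lemma}
\begin{IEEEproof}
Let $L$ be a large integer. The sequences $d(2^{-k-1}I)$ and $e(2^{-k}I)$, $k\ge0$, are nonnegative, nonincreasing, and $O(n)$. Among the $L$ ranges $L^m\le k\le L^{m+1}$ with $0\le m<L$, there is one, say $k_0\le k\le k_1$, on which both vary by $O(n/L)$. By (\ref{ident}), $\rho(2^{-k}I)=\rho_*+O(n/L)$ on this range, where $\rho_*=\rho(2^{-k_0}I)\le n$.

Apply Theorem \ref{thm:sub} with $\alpha=2^{-k_0}$, $B=2^{-k_1}I$, and $\epsilon=L^{-1/2}$. By (\ref{sub2}), (\ref{ident}), and monotonicity,
\[
\frac{\log2}2\dim S\le d(\alpha I/2)-e(B)+\epsilon n\le\rho_*+O(n/\sqrt L).
\]
Consequently
\[
-\tfrac12\log\det\Lambda\le\frac{\log2}2(k_0n+k_1\dim S)\le k_1\big(\rho_*+O(n/\sqrt L)\big).
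\]
By (\ref{sub1}), $\Phi(\Lambda)\le\Phi(B)+O(n\sqrt L)$. Since $k_1\ge L$,
\[
\Phi(I)-\Phi(\Lambda)\ge\sum_{k_0\le k<k_1}\rho(2^{-k}I)-O(n\sqrt L)\ge k_1\big(\rho_*-O(n/\sqrt L)\big).
\]
Substitution in (\ref{mac}) gives $2\rho_*\le\rho_*+O(n/\sqrt L)$. Take $L$ large and $t=2^{k_0}$.
\end{IEEEproof}

\begin{lemma}\label{lem:main}
For $P$ large in terms of $\delta$ and $\bH$, there are a subspace $S$ and a number $s\ge P^{-1/2}$ such that, with $\Pi^0$ the projection onto $S^\perp$,
\begin{gather}
\dim S\ge\Big(\frac23-\delta\Big)n,\qquad\rho(s\Pi^0)\le\delta n,\label{main1}\\
e(I)\ge\frac{\log2}2\dim S+e\Big(s\Pi^0+\frac I{2\delta P}\Big)-2\delta n.\label{main2}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Take $t$ from Lemma \ref{lem:disc}, and apply Theorem \ref{thm:sub} with $\alpha=1/t$, $B=I/(\delta P)$, and $\epsilon=\delta$. The power constraint gives $\Phi(B)=O_\delta(n)$, so $\Phi(\Lambda)=O_\delta(n)$ by (\ref{sub1}). Now (\ref{crude}) and (\ref{mac}) give
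\[
\frac n3\log P\le\frac{\dim S}2\log P+O_\delta(n),
\]
which proves the bound on $\dim S$.

The number of values $s=2^{-k}/t\ge P^{-1/2}$ with $k\ge1$ tends to infinity with $P$. Over these values, the numbers $\rho(s\Pi^0)$ add up to at most $\Phi(\Pi^0/t)\le\Phi(\Lambda)=O_\delta(n)$. One of them is therefore at most $\delta n$.

Finally, (\ref{ident}) and monotonicity give
\[
e(I)\ge e(I/t)\ge d\big(I/(2t)\big)-\delta n\ge d(\Lambda/2)-\delta n=e(\Lambda)+\rho(\Lambda)-\delta n .
\]
Each of $s\Pi^0$ and $I/(2\delta P)$ is at most $\Lambda/2$, so (\ref{sub2}) yields (\ref{main2}).
\end{IEEEproof}

The signals may still have some entropy outside $S$. We measure its cost by $x=d(s\Pi^0/2)\ge0$. Apply Theorem \ref{thm:sub} once more, to the vectors $\Pi^0A_j$ in the space $S^\perp$, with $\alpha=s/2$, $\epsilon=\frac23$, and $B$ close to zero. This gives a subspace $S'\subseteq S^\perp$. Let $\Pi$ be the projection onto a subspace of $(S\oplus S')^\perp$ of dimension
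\begin{equation}\label{rank}
k=\min\big\{\lfloor n/3\rfloor,\ n-\dim S-\dim S'\big\}.
\end{equation}
The precision supplied by the theorem is at least $s\Pi/2$. Writing $\phi=\Phi(s\Pi/2)$, we obtain from (\ref{sub1})
\begin{equation}\label{resid}
\frac\phi6+\frac{\dim S'}{24}\le x+2 .
\end{equation}
The objects obtained in this way from pair $i$ are denoted $S_i,S_i',s_i,x_i,\Pi_i,k_i,\phi_i$.

\subsection{The Cost of Unequal Powers}
We now examine pair $i$ through the projection $\Pi_\ib$ supplied by the other pair. For pair $i$, put
\[
a_j=\sqrt{s_i}\,\Pi^0A_j+Z_j',\qquad b_j=(2\delta P)^{-1/2}\,\Pi_\ib A_j+Z_j'',
\]
each regarded as a vector in the range of its projection. With $H_b$ the binary entropy function, define
\[
J_i=\hh(b_1+b_2)-\hh(b_\ib)-\frac{k_\ib}2\log2,\qquad \gamma_i=\frac{\log2-H_b(\theta_i)}{4\theta_i}.
\]

\begin{lemma}\label{lem:mis}
For large $P$,
\[
e^{(i)}(I)\ge\frac{\log2}2\dim S_i+(1-2\kappa_i)x_i+\kappa_i(J_i-\phi_\ib-x_\ib)-\gamma_ik_\ib-3\delta n .
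\]
\end{lemma}
\begin{IEEEproof}
By symmetry take $i=1$, and write $\theta=\theta_1$, $\kappa=\kappa_1$, and $k=k_2$. Let $B_a=s_1\Pi^0$ and $B_b=\Pi_2/(2\delta P)$ be the precisions of $a_j$ and $b_j$. The sums $a_1+a_2$ and $b_1+b_2$ observe $A_+$ with half these precisions. By (\ref{main2}) and monotonicity, it suffices to bound $e(B_a+B_b)$ from below. We use the decomposition
\begin{equation}\label{split}
e=\frac1{2\theta}\big[\theta e_1+(1-\theta)e_2\big]+\kappa e_2 .
\end{equation}

\emph{The bracket.} By the chain rule,
\[
e_j(B_a+B_b)-e_j(B_a)=\hh(b_1+b_2|a_1+a_2,T_+)-\hh(b_j|a_j,T_j)-\tfrac k2\log2 .
\]
Condition the first term further on $(a_1,a_2)$. The entropy power inequality \cite{DCT} states that $\hh(b+b')\ge\theta\hh(b)+(1-\theta)\hh(b')+\frac k2H_b(\theta)$ for independent vectors in $\R^k$. Also $e_j(B_a)=d_j(B_a/2)-\rho_j(B_a)$, where $d_j\ge0$ and $\theta>\frac12$. At $B_a+B_b$, the bracket in (\ref{split}) is therefore at least
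\[
2(1-\theta)x_1-\theta\rho_1(B_a)-(1-\theta)\rho_2(B_a)-\tfrac k2\big(\log2-H_b(\theta)\big).
\]

\emph{The last term.} Conditioning on $A_1,b_1,b_2$ gives
\[
\hh(a_1+a_2|b_1+b_2,T_+)\ge\hh(a_2+Z_1'|b_2,T_2).
\]
Equivalently,
\[
\Phi_+\Big(\frac{B_a+B_b}2\Big)-\Phi_+\Big(\frac{B_b}2\Big)\ge\Phi_2\Big(B_b+\frac{B_a}2\Big)-\Phi_2(B_b).
\]
By (F1), $\Phi_2(B_b+B_a)-\Phi_2(B_b+B_a/2)\le\rho_2(B_a)$. Hence $e_2(B_a+B_b)\ge e_2(B_b)-\rho_2(B_a)$. Combining the two parts with (\ref{main1}) and $(1-\theta)/\theta=1-2\kappa$,
\[
e(B_a+B_b)\ge(1-2\kappa)x_1+\kappa e_2(B_b)-\gamma_1k-\delta n .
\]

\emph{Removing the side information.} We have
\[
e_2(B_b)=J_1-I(W_1;b_1+b_2)+I(W_{12};b_2).
\]
The transmitters are independent, so $I(W_1;b_1+b_2)\le I(W_{11};b_1)+I(W_{12};b_2)$. Thus $e_2(B_b)\ge J_1-I(W_{11};b_1)$.

By (A), $b_1$ observes the first member of pair 2 with precision at most $\Pi_2/(\delta P)$. For large $P$ this is at most $s_2\Pi_2/2$. Since $W_{11}$ and $W_{21}$ are independent,
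\[
I(W_{11};b_1)\le I(W_{11};b_1|W_{21})\le\Phi^{(2)}_1(s_2\Pi_2/2)\le\Phi_+^{(2)}(s_2\Pi_2/2)\le\phi_2+x_2 .
\]
This completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:gauss}
For large $P$,
\[
\sum_i\big[I(X;Y_i)-\kappa_iJ_i+\gamma_ik_\ib\big]\le n\log P+nf_0(p^0)-\sum_i\Delta_ik_\ib+O(\delta n).
\]
\end{lemma}
\begin{IEEEproof}
Let $Y_i'=h_{i1}X_1+h_{i2}X_2+\sqrt{2\delta P}\,Z$. For large $P$ we have $\hh(Y_i)\le\hh(Y_i')$. Rescaling shows that
\[
J_i=\hh(\Pi_\ib Y_i')-\hh\big(\Pi_\ib(h_{i\ib}X_\ib+\sqrt{\delta P}\,Z)\big)-\tfrac12k_\ib\log2 .
\]
Let $\hat X_j$ be $X_j$ plus independent white Gaussian noise of variance $2\delta P/\min_{i,l}g_{il}$. Put $K_j=\Cov(\hat X_j)/P$. Then $K_j\succ0$ and $\tr K_j\le n(1+O(\delta))$.

For a projection $\Pi$ and $0\le\kappa\le1$, the functional
\[
\hh(Y)-\kappa\hh(\Pi Y)=(1-\kappa)\hh(Y)+\kappa\hh\big((I-\Pi)Y\,|\,\Pi Y\big)
\]
does not decrease when independent noise is added. For a given covariance it is largest for a Gaussian. Both statements also hold for $\hh(\Pi Y)$. Writing $\mathbf N_i=g_{i1}K_1+g_{i2}K_2$, we obtain
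\begin{equation}\label{logdet}
I(X;Y_i)-\kappa_iJ_i\le\frac n2\log P+\frac12\log\det\mathbf N_i+\frac{\kappa_i}2\log\frac{\det_{\Pi_\ib}(2g_{i\ib}K_\ib)}{\det_{\Pi_\ib}\mathbf N_i}.
\end{equation}
Here $\det_\Pi$ is the determinant of the compression to the range of $\Pi$.

Let $K=\mu_1K_1+\mu_2K_2$. The two matrices $K^{-1/2}K_jK^{-1/2}$ commute, and their joint eigenvalues $q^1,\dots,q^n$ lie on the segment $\mu\cdot q=1$. Hence
\[
\frac12\sum_i\log\det\mathbf N_i=\log\det K+\sum_lf_0(q^l),\qquad\log\det K\le n\log\frac{\tr K}n\le O(\delta n).
\]
By eigenvalue interlacing, the ratio of determinants in (\ref{logdet}) is at most the product of the $k_\ib$ largest numbers $2(1-\theta_i(q^l))$. Along the segment, $\theta_1(q)$ and $\theta_2(q)$ move in opposite directions. Since $k_1+k_2\le n$, the indices selected for $i=1$ and $i=2$ can be taken disjoint.

An index that is not selected contributes at most $f_0(p^0)$. An index selected for $i$ contributes
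\[
\tilde f_i(q)=f_0(q)+\frac{\kappa_i}2\log\big(2(1-\theta_i(q))\big)+\gamma_i .
\]
Up to a constant, this is a positive combination of $\log N_1(q)$, $\log N_2(q)$, and $\log q_\ib$, so it is concave. The functions $\frac{\kappa_i}2\log(2(1-\theta))+\gamma_i$ and $\frac14\log(4\theta(1-\theta))$ have the same value and derivative at $\theta=\theta_i$. By (\ref{share}), $\tilde f_i$ is therefore tangent to $f_i$ at its maximizer $p^i$. Thus $\tilde f_i\le f_i(p^i)=f_0(p^0)-\Delta_i$ on the segment. Summing over the indices proves the lemma.
\end{IEEEproof}

\subsection{Completion of the Proof}
Put $\sigma_i=\dim S_i-(\frac23-\delta)n$, which is nonnegative by (\ref{main1}). By (\ref{rank}),
\[
k_i\ge\frac n3-\sigma_i-\dim S_i'-1 .
\]
Insert Lemmas \ref{lem:mis} and \ref{lem:gauss} into (\ref{sumrate}), and collect the terms that belong to the same pair:
\begin{align*}
\frac32nR\le{}&n\log P+n\Big(f_0(p^0)-\frac{\Delta_1+\Delta_2}3\Big)-\frac{2n}3\log2+O(\delta n)\\
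&+\sum_i\Big(\Delta_i-\frac{\log2}2\Big)\sigma_\ib\\
&+\sum_i\Big[\kappa_i\phi_\ib+\Delta_i\dim S_\ib'-(1-\kappa_i-2\kappa_\ib)x_\ib\Big].
\end{align*}
The second line is nonpositive because $\Delta_i\le\frac1{24}$. By (\ref{small}) and (\ref{resid}), each bracket in the third line is at most $2$. Dividing by $\frac32n$ and letting $n\to\infty$, we find that for all large $P$,
\[
R\le\frac23\log P+\frac29\sum_{l=0}^2f_l(p^l)-\frac49\log2+O(\delta)=\frac23\log P+c(\bH)+O(\delta).
\]
Since $\delta$ is arbitrary, Theorem \ref{thm:main} is proved.

\section{Conclusion}
We showed that the sum capacity of almost every time-invariant two-user $X$ channel stays within a bounded distance of $\frac23\log P$. Under conditions (A) and (B) we determined it up to a vanishing error. In that region the arithmetic of the gains affects only whether the upper bound is reached, and the constant term depends on their magnitudes alone.

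The constant term for the remaining channels is open, and we have not shown that the limit exists there. When (A) fails, streams sent near the noise level of the unintended receiver become useful, and their optimal use would have to be determined as well.

\end{document}
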